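# Duesenberry's Consumers in General Equilibrium: Remembered Peaks, Rough Prices, and Singular Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the competitive equilibrium of an exchange economy whose households pay a proportional utility cost to change their consumption, a problem posed by Choi, Jeon and Koo (2018). Utility is exponential, the aggregate endowment is a Brownian motion with drift, and costs have an arbitrary distribution $F$ with bounded support. An equilibrium exists, its price system is unique, and prices and consumption are explicit functionals of past peaks of the endowment. A state-price density exists if and only if $\int_0^1k^{-1/3}F(k)^{-4/3}dk<\infty$. Otherwise all value is concentrated on a set of dates of measure zero. If $F(k)\asymp k^\zeta$ with $0<\zeta<1/2$, the density has Hölder index $(1-2\zeta)/(2+2\zeta)$ and is not a semimartingale. The risk aversion revealed by risk premia then diverges at a sharp rate as the horizon shrinks.

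## 1 Introduction

> … it is harder for a family to reduce its expenditures from a high level than for a family to refrain from making high expenditures in the first place (Duesenberry, 1949).

Choi, Jeon and Koo (2018), henceforth CJK, formalize this idea by charging a utility cost for every change in consumption. They solve one household's problem at given Black–Scholes prices and argue that its behavior bears on the equity premium. They close by asking for a general equilibrium model, which would determine those prices and might give a foundation for Duesenberry's relative income hypothesis.

There are three obstacles. The preferences are neither convex nor monotone in consumption. The state of the economy includes the position of every household in its inaction band. Finally, a household with a positive cost consumes along a path of finite variation, yet households together must absorb a Brownian endowment. We overcome these obstacles for exponential utility and obtain four results.

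First, the equilibrium can be solved exactly for every bounded distribution of costs (Theorem 3.1). A household cuts consumption after the endowment has fallen a fixed distance from a peak, and raises it after an equal rise from a trough. One Riccati equation gives this distance for all households. Regular prices are marginal utilities of current income less a weighted sum of its shortfalls from past peaks. This is a form of the relative income hypothesis.

Second, there is a sharp dichotomy (Theorem 4.1). State prices have a density when an explicit integral of $F$ converges, and they are purely singular otherwise. The threshold lies at about $F(k)=\sqrt k$. If costs have a bounded density, or if there are finitely many households and all have positive costs, then no equilibrium has a state-price density. An obstruction at the same exponent holds for the power utility used by CJK (Proposition 4.1).

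Third, when a density exists it can be much rougher than the endowment. We find its exact Hölder index for power-law costs (Theorem 4.2).

Fourth, we derive the term structure of risk premia (Theorem 5.1). Revealed risk aversion is an average of true risk aversion divided by the share of households that adjust. For power-law costs it is unbounded at short horizons and tends to true risk aversion at long ones.

### 1.1 Literature Review

The individual problem descends from Dybvig (1995) and is developed further in Choi, Jeon and Koo (2022). Ha, Jeon and Oh (2026) allow a mean-reverting risk premium. Jeon (2026) solves a mean field game with peer comparisons, and observes in simulations that more loss averse types come to revise only together with less loss averse ones. Asset returns are exogenous in all these papers. Londoño (2026) builds an equilibrium on a different formalization of Duesenberry's ideas. CJK also cite a related general equilibrium project, which we have not seen. We know of no earlier derivation of market-clearing prices for a heterogeneous population with these preferences.

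Infrequent adjustment has long been proposed as a source of high risk premia (Grossman and Laroque, 1990; Marshall and Parekh, 1999; Gabaix and Laibson, 2001). Chetty and Szeidl (2016) show that commitments aggregate to a habit. Our premium formula is an equilibrium counterpart of these arguments, and it contains the limited-participation effect of Basak and Cuoco (1998) as a limit. Caplin and Leahy (1991) and Gonon, Muhle-Karbe and Shi (2021) solve other equilibrium models driven by one reflected Brownian motion. Our economy needs a continuum of them. In Karatzas, Lehoczky and Shreve (1991), asset prices have singular components but a state-price density still exists.

We borrow several tools. The market-clearing identity is the inversion formula for Prandtl–Ishlinskii hysteresis operators (Brokate and Sprekels, 1996), which Krejčí, Lamba and Rachinskii (2017) apply to agents with postulated threshold rules. Our verification lemma is a first-order condition of the kind used by Bank and Riedel (2001). The nested peaks are related to the extrema of Neveu and Pitman (1989). The dichotomy uses the method of Kakutani (1948), applied to a measure that resembles the multiplicative chaos of Kahane (1985).

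Section 2 sets out the economy and Section 3 solves it. Sections 4 and 5 study state prices and risk premia, and Section 6 concludes. Proofs are in the Appendix.

## 2 Model

Information is the augmented filtration of a Brownian motion $B$. Households $i$ form a finite measure space with measure $\nu$, which may be atomic or atomless. Household $i$ has felicity $u_i(c)=-e^{-\gamma_ic}/\gamma_i$. Aggregate risk aversion $\gamma$ is defined by $1/\gamma=\int\gamma_i^{-1}d\nu\in(0,\infty)$. The aggregate endowment is

$$e_t=e_0+X_t/\gamma,\qquad X_t=\mu t+\sigma B_t,\qquad\sigma>0.$$

Household $i$ owns $e^i=\theta_ie+d_i$, where $\theta,d$ are integrable, $\int\theta\,d\nu=1$ and $\int d\,d\nu=0$.

A *plan* $c$ is a real-valued adapted càdlàg process. Write $v=u_i(c)$, and let $v^\pm$ be its positive and negative variations. With discount rate $\delta>0$ and costs $\alpha_i,\beta_i\ge0$, the CJK utility is

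$$\mathbb E\int_{[0,\infty)}e^{-\delta t}\big(v_t\,dt-\alpha_i\,dv_t^+-\beta_i\,dv_t^-\big).\tag{1}$$

**Assumption 1.** $\delta\alpha_i<1$, and the costs $k_i=\log\frac{1+\delta\beta_i}{1-\delta\alpha_i}$ are bounded by a constant $\bar k$.

**Assumption 2.** $\delta+\mu-\sigma^2/2>0$.

Assumption 2 says that the frictionless interest rate is positive. As in Ha, Jeon and Oh (2026), integration by parts turns (1) into a positive affine function of $\mathcal U_i(c)-(e^{k_i}-1)(v_{0-}-v_0)^+$, where

$$\mathcal U_i(c)=\mathbb E\int_{(0,\infty)}e^{-\delta t}\big(\delta v_t\,dt-(e^{k_i}-1)\,dv_t^-\big)\in[-\infty,0).\tag{2}$$

We take (2) as the objective, so the initial standard of living is chosen freely. The equilibrium below is also an equilibrium for (1) whenever inherited standards $c^i_{0-}$ do not exceed the equilibrium values $c_0^i$.

The distribution of costs, weighted by risk tolerance, is

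$$F(k)=\gamma\int_{\{k_i\le k\}}\gamma_i^{-1}d\nu,\qquad k_0=\inf\{k:F(k)>0\}.$$

A *price system* is a continuous, adapted, nondecreasing process $\Pi$ with $\Pi_0=0$, $\mathbb E\Pi_\infty=1$ and $\mathbb E\int|e|\,d\Pi<\infty$. A plan with $\mathbb E\int|c|\,d\Pi<\infty$ costs $\langle\Pi,c\rangle=\mathbb E\int c\,d\Pi$. If $d\Pi_t=e^{-\delta t}\pi_t\,dt$, we call $\pi$ a *state-price density*.

**Definition 2.1.** An *equilibrium* consists of a price system and a measurable family of plans, with $|c^i_t|\le C_i(1+|e_t|)$ for some integrable $(C_i)$, such that:

- (a) for almost every $i$, $c^i$ maximizes $\mathcal U_i$ among all plans costing at most $\langle\Pi,e^i\rangle$;
- (b) $\int c^i_t\,d\nu\le e_t$ for all $t$, with equality $d\Pi$-almost everywhere, almost surely.

Thus goods may be discarded only when they are free.

## 3 Solution Analysis

### 3.1 The Problem Reformulation

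Although $\mathcal U_i$ is not concave in $c$, a first-order condition is sufficient for optimality.

**Lemma 3.1.** Let $c$ be a continuous plan with finite utility that exhausts the budget. Suppose that for some $y>0$ the process

$$W_t=ye^{\delta t}\,\mathbb E_t\int_t^\infty\frac{d\Pi_s}{u_i'(c_s)}$$

satisfies $W_0=1$ and $1\le W\le e^{k_i}$. If $k_i>0$, suppose also that $c$ rises only when $W=1$ and falls only when $W=e^{k_i}$. Then $c$ is optimal, and every optimal plan equals $c$ almost everywhere for $d\mathbb P\,d\Pi$.

*Proof.* See Appendix A.

We therefore look for a single price system that confines every household's $W$ to its own band.

### 3.2 Solution: Remembered Peaks and Band Widths

Put $X_s=s$ for $s<0$, so that the economy starts at a peak. For $\ell>0$, let $s_\ell$ be the latest time $s\le t$ at which the range of $X$ over $[s,t]$ equals $\ell$. Define

$$P^\ell_t=\max_{[s_\ell,t]}X,\qquad D^\ell_t=P^\ell_t-X_t,\qquad\chi^\ell_t=\mathbf 1\{X_{s_\ell}=P^\ell_t\},$$

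and set $P^0=X$, $D^0=0$. We call $P^\ell$ the *remembered peak* at scale $\ell$. The indicator $\chi^\ell$ equals one when the latest move of size $\ell$ was a fall.

**Lemma 3.2.**

- (a) $D^\ell$ is $-X$ reflected in $[0,\ell]$ and started at $0$. That is, $P^\ell=P^{\ell,+}-P^{\ell,-}$, where the continuous nondecreasing processes $P^{\ell,+}$ and $P^{\ell,-}$ grow only on $\{D^\ell=0\}$ and $\{D^\ell=\ell\}$, respectively. Also, $\chi^\ell_t=1$ exactly when the last boundary visited was $\ell$.
- (b) $D^\ell_t=\int_0^\ell\chi^l_t\,dl$. Hence, when $D^\ell$ is at a boundary, every $D^l$ with $l<\ell$ is at the corresponding boundary.

*Proof.* See Appendix A.

Let $a(\ell)$ be the expected discount factor at the time $D^\ell$ first reaches $\ell$ from $0$. Let $b(\ell)$ be the same for the reverse passage. With $\vartheta=\mu/\sigma^2$ and $\omega=(\vartheta^2+2\delta/\sigma^2)^{1/2}$, the formula of Taylor (1975) gives

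$$a(\ell)=\frac{\omega e^{-\vartheta\ell}}{\omega\cosh\omega\ell-\vartheta\sinh\omega\ell},\qquad b(\ell)=\frac{\omega e^{\vartheta\ell}}{\omega\cosh\omega\ell+\vartheta\sinh\omega\ell}.$$

Both are analytic, have negative derivative for $\ell>0$, tend to $0$ at infinity, and equal $1-\delta\ell^2/\sigma^2+O(\ell^3)$ near zero. Define $\ell_0\ge0$ by $a(\ell_0)=e^{-k_0}$, and consider

$$F(\log R)\,R'=\Psi(\ell,R):=\frac{(R-b(\ell))(1-a(\ell)R)}{1-a(\ell)b(\ell)},\qquad R(\ell_0)=e^{k_0}.\tag{3}$$

**Lemma 3.3.** Equation (3) has a continuous, strictly increasing, unbounded solution. On $(\ell_0,\infty)$ it is locally Lipschitz, solves (3) almost everywhere, and satisfies $R<1/a$.

*Proof.* See Appendix A.

Put $K=\log R$, and let $\ell(\cdot)$ be the inverse of $K$. Household $i$ is assigned the width $\ell_i=\ell(k_i)$. Let

$$\varphi(\ell)=1/F(K(\ell))$$

be the reciprocal of the share of households with width at most $\ell$. It is nonincreasing and right-continuous. Fix $\bar\ell>\ell(\bar k)$, so that $\varphi=1$ on $[\bar\ell,\infty)$.

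### 3.3 Equilibrium Prices and Strategies

For $\ell\in[\ell_0,\bar\ell]$ with $\varphi(\ell)<\infty$, define

$$x^\ell_t=P^\ell_t-\int_\ell^\infty(\varphi(l)-1)\chi^l_t\,dl=P^{\bar\ell}_t-\int_\ell^{\bar\ell}\varphi(l)\chi^l_t\,dl.\tag{4}$$

This covers the widths of almost all households.

**Theorem 3.1.** Under Assumptions 1 and 2 an equilibrium exists and has the following form.

**(a)** Consumption is $c^i=\bar c_i+x^{\ell_i}/\gamma_i$, with the constant $\bar c_i$ fixed by the budget. If $k_i>0$, it rises only when $D^{\ell_i}=0$ and falls only when $D^{\ell_i}=\ell_i$. Aggregate consumption is $e-(\ell_0-D^{\ell_0})/\gamma$.

**(b)** If $k_0>0$, then

$$d\Pi_t=\mathrm{const}\cdot\exp\Big(-\delta t-X_t-\int_{\ell_0}^\infty(\varphi(l)-1)(1-\chi^l_t)\,dl\Big)\,dP^{\ell_0,-}_t.\tag{5}$$

If $k_0=0$, then, as a limit in probability,

$$\Pi_t=\mathrm{const}\cdot\lim_{\varepsilon\downarrow0}\int_0^tz_{\chi^\varepsilon_s}(\varepsilon)\exp\Big(-\delta s-X_s+\int_\varepsilon^\infty(\varphi(l)-1)\chi^l_s\,dl\Big)ds,\tag{6}$$

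where $z_0,z_1$ are the positive deterministic functions defined in Appendix B, Step 4.

**(c)** Every equilibrium has this price system. For almost every $i$, it also has this consumption $d\mathbb P\,d\Pi$-almost everywhere.

*Proof.* See Appendices B and C.

The economy is solvable because adjustments are nested. When a household is at the edge of its band, so are all more flexible households. Its first-order condition involves only those households, so the widths can be found successively, starting from the smallest cost.

## 4 State Prices

### 4.1 A state-price density requires many nearly flexible households

**Theorem 4.1.** Let $I(F)=\int_0^1k^{-1/3}F(k)^{-4/3}dk$, with $1/0=\infty$.

- (a) If $I(F)<\infty$, there is an almost everywhere positive state-price density, and $\ell(k)^3\sim(6\sigma^2/\delta)\int_0^kF$ as $k\downarrow0$.
- (b) If $I(F)=\infty$, then almost surely $d\Pi$ is singular with respect to Lebesgue measure.
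- (c) If $k_0=0$ and $\int_0^1\varphi<\infty$, the density is continuous. With the measure $\kappa=-d\varphi$, it is

$$\pi_t=\mathrm{const}\cdot\exp\Big(-X_t+\int_0^\infty(\varphi(l)-1)\chi^l_t\,dl\Big)=\mathrm{const}\cdot\exp\Big(-X_t+\int D^l_t\,\kappa(dl)\Big).\tag{7}$$

*Proof.* See Appendix D.

For example, if $F(k)\asymp\sqrt k\,(\log(1/k))^p$ near zero, a density exists exactly when $p>3/4$. Singularity does not require waste: whenever $k_0=0$, the whole endowment is consumed at all times.

Formula (7) is the marginal utility of $e_t-\gamma^{-1}\int D^l_t\,\kappa(dl)$. The economy prices assets like a consumer who compares income with its past peaks. The weights in this comparison are determined by $F$.

### 4.2 Prices are rougher than consumption

**Theorem 4.2.** Suppose $F(k)\asymp k^\zeta$ as $k\downarrow0$, with $0\le\zeta<1/2$, and put

$$H=\frac{1-2\zeta}{2(1+\zeta)}.$$

Then (7) holds. Almost surely, $\log\pi$ is locally Hölder of every order below $H$, and has infinite $p$-variation on every interval for every $p<1/H$. If $\zeta>0$, neither $\pi$ nor the price of a consol in current goods is a semimartingale.

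*Proof.* See Appendix E.

There is no arbitrage, since $\Pi$ values every claim. The roughness lies in the price of current goods relative to long-lived assets.

### 4.3 The obstruction persists under power utility

Let $m=\mathbb P\otimes\delta e^{-\delta t}dt$, and write $m(\cdot)$ for its integral. Put $V(v)=\mathbb E\int_{(0,\infty)}e^{-\delta t}dv^-_t$.

**Proposition 4.1.** Let $u'(c)=c^{-\gamma}$ for some $\gamma>0$. Let $\pi>0$ be any optional process, put $f=\pi^{-1/\gamma}$, and assume $m(\pi+f+|u(f)|)<\infty$. For $0<k\le\bar k$, let $c^k$ maximize

$$m(u(c)-\pi c)-(e^k-1)V(u(c))$$

over positive plans, measurably in $k$. If $F(k)=O(\sqrt k)$, then $C=\int c^k\,dF(k)$ satisfies $m(|C_{t+h}-C_t|)=o(\sqrt h)$.

*Proof.* See Appendix F.

The objective is the Lagrangian of the household's problem. Changing the multiplier only rescales $c^k$, and this scale can be absorbed into $F$. A geometric Brownian endowment has increments of order $\sqrt h$. Hence no density in this class clears its market when $F(k)=O(\sqrt k)$.

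## 5 Risk Premia

Assume the hypotheses of Theorem 4.1(c). Fix $t$ and $T=t+h$. Let $\mathbb E^T_t$ denote conditional expectation under the forward measure, whose density is $\pi_T/\mathbb E_t\pi_T$. The forward price of $e_T$ is $\mathbb E_t^Te_T$. Define *revealed risk aversion* by

$$\Gamma_t(h)=\frac{\mathbb E_te_T-\mathbb E^T_te_T}{\operatorname{Var}_t(e_T)}.$$

Without adjustment costs it equals $\gamma$. Let $n(s,T)$ be the share of households, weighted by risk tolerance, whose consumption is not constant on $[s,T]$.

**Theorem 5.1.** We have

$$\Gamma_t(h)=\frac1h\int_t^T\mathbb E^T_t\Big[\frac{\gamma}{n(s,T)}\Big]ds.\tag{8}$$

Under the hypothesis of Theorem 4.2, uniformly over dates and states,

$$\Gamma_t(h)\asymp h^{H-1/2}\quad(h\le1),\qquad\gamma\le\Gamma_t(h)\le\gamma+C/h\quad(h\ge1).$$

If $F(0)>0$, then $\Gamma_t(h)\to\gamma/F(0)$ as $h\downarrow0$, almost surely for each $t>0$.

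*Proof.* See Appendix E.

A shock is priced by the households that respond to it before the claim matures. Short-horizon premia can therefore be arbitrarily large relative to consumption risk, however small $\gamma$ is. The table summarizes the three regimes.

| Costs near zero | State prices | $\Gamma_t(h)$ as $h\downarrow0$ |
|---|---|---|
| $F(0)>0$ | density, Hölder index $1/2$ | $\to\gamma/F(0)$ |
| $F(k)\asymp k^\zeta$, $0<\zeta<1/2$ | density, Hölder index $H<1/2$ | $\asymp h^{-3\zeta/(2+2\zeta)}$ |
| $F(k)=O(\sqrt k)$ | singular | not defined |

## 6 Concluding Remarks

Partial irreversibility is compatible with competitive equilibrium, but it changes the nature of prices. Their regularity, and the order of short-horizon premia, depend only on how many households have costs close to zero.

The exact solution uses exponential utility, bounded costs and a start at a peak. For power utility we have proved only the obstruction in Proposition 4.1. Existence in that case, and existence for arbitrary inherited standards, are not settled here.

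# Appendix

We use the following standard facts. Martingales of the Brownian filtration are continuous. Each boundary set of a reflected Brownian motion is almost surely Lebesgue-null and equals the support of its regulator. The map $X\mapsto P^\ell$ is 1-Lipschitz in the supremum norm. Identities proved at all stopping times extend to all times by optional section.

## A Proofs of the Lemmas

**Lemma 3.1.** Put $dM=y\,d\Pi/u_i'(c)$. Let $\tilde c$ be an affordable plan with finite utility, and let $v=u_i(\tilde c)<0$.

Suppose $k_i>0$. Then $V(v)<\infty$. Since $\int_{(0,T]}e^{-\delta t}dv\le-v_0$, also $\mathbb E\int e^{-\delta t}|dv|<\infty$. Fubini's theorem and optional projection give

$$\mathbb E\int v\,dM=v_0+\mathbb E\int e^{-\delta t}W\,dv,\qquad m(v)=v_0+\mathbb E\int e^{-\delta t}dv.$$

Therefore

$$\mathbb E\int v\,dM-\mathcal U_i(\tilde c)=\mathbb E\int e^{-\delta t}\big[(W-1)\,dv^++(e^{k_i}-W)\,dv^-\big]\ge0,$$

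with equality for $\tilde c=c$. If $k_i=0$, then $W\equiv1$ forces $dM=\delta e^{-\delta t}dt$, and the left side is always zero. In both cases,

$$\mathcal U_i(\tilde c)-\mathcal U_i(c)\le y\,\mathbb E\int\frac{u_i(\tilde c)-u_i(c)}{u_i'(c)}\,d\Pi\le y\langle\Pi,\tilde c-c\rangle\le0.$$

Strict concavity of $u_i$ gives uniqueness. ∎

**Lemma 3.2.** (a) Let $\tilde P-X$ solve the reflection problem, with $\tilde P=X$ before time $0$. Let $M$ be the maximum of $X$ on $[s_\ell,t]$, so that the minimum is $M-\ell$. At a maximizer $\tilde P\ge M$, and at a minimizer $\tilde P\le M$. Hence $\tilde P=M$ at some time between them. From that time until $t$, the constant $M$ solves the reflection problem. By uniqueness, $\tilde P_t=M$.

By the definition of $s_\ell$, the level $X_{s_\ell}$ is not revisited in $(s_\ell,t]$. So the last boundary visit occurs at the opposite extremum, which identifies $\chi^\ell$.

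(b) As $s$ decreases from $t$, the range over $[s,t]$ grows either through the maximum or through the minimum. Parametrized by the range $l$, the maximum grows at rate $\chi^l_t$. ∎

**Lemma 3.3.** The function $\Phi(R)=\int_{e^{k_0}}^RF(\log s)\,ds$ is a homeomorphism of $[e^{k_0},\infty)$ onto $[0,\infty)$. Its inverse is locally Lipschitz away from $0$. For $R\ge1$ we have $0\le\Psi^+\le(1-a)/a$, so $\Psi^+$ is continuous up to $\ell=0$. Peano's theorem gives a global solution of $Y'=\Psi^+(\ell,\Phi^{-1}(Y))$ with $Y(\ell_0)=0$. Put $R=\Phi^{-1}(Y)$.

The function $R$ is constant wherever $R>1/a$, and $1/a$ increases. Hence $R\le1/a$. Also $Y>0$ on $(\ell_0,\infty)$, because $\Psi(\ell,e^{k_0})>0$ there. If $R=1/a$ at some $\ell>\ell_0$, then $R'(\ell)=0<(1/a)'(\ell)$. This would give $R>1/a$ just to the left, which is impossible. So $R<1/a$ and $Y'>0$. Finally, if $R$ were bounded, $Y'$ would have a positive limit, a contradiction. ∎

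## B Construction of the Price System

**Proposition B.1.** There is a continuous, adapted, nondecreasing process $\Lambda$ with the following property. For every $\ell$ allowed in (4), the process

$$e^{\delta t}\,\mathbb E_t\int_t^\infty e^{x^\ell-P^{\bar\ell}}d\Lambda,$$

divided by its positive initial value, lies in $[1,R(\ell)]$. It equals $1$ on $\{D^\ell=0\}$ and $R(\ell)$ on $\{D^\ell=\ell\}$.

**(Step 1) Potentials.** Let $\mathbb E^0$ refer to the prehistory $X_s=s$, and $\mathbb E^1$ to the prehistory $X_s=-s$. Under $\mathbb E^j$, every $\chi^l_0$ equals $j$. Put $dL=\delta\,dt$ if $\ell_0=0$, and $dL=dP^{\ell_0,-}$ otherwise.

A *functional of width $\ell$* is a bounded measurable function $f\ge0$ of $(\chi^l_t)_{l\le\ell}$. Define its potential and boundary values by

$$W_t=\mathbb E_t\int_t^\infty e^{-\delta(s-t)}f_s\,dL_s,\qquad w_j=\mathbb E^j\int_0^\infty e^{-\delta s}f_s\,dL_s.$$

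By Lemma 3.2, all processes of width at most $\ell$ restart when $D^\ell$ is at a boundary. The strong Markov property gives

$$W=w_0\ \text{ on }\{D^\ell=0\},\qquad W=w_1\ \text{ on }\{D^\ell=\ell\}.\tag{B.1}$$

After any stopping time, compare $\chi^l$ with the two restarted copies driven by the same increments. The copies equal $0$ and $1$ until the range of those increments reaches $l$, and all three agree afterwards. The measures $dL$ are ordered in the same way, because a lower reflected path reaches $\ell_0$ only after merging with a higher one. Hence

$$w_0\le W\le w_1\quad\text{if $f$ is nondecreasing.}\tag{B.2}$$

**(Step 2) Dependence on the width.** Put $n_j=\mathbb E^j\int e^{-\delta s}\chi^\ell_sf_s\,dL_s$. Stopping at the first switch of $\chi^\ell$ gives $n_0=an_1$ and $w_1-n_1=b(w_0-n_0)$. Thus $n_1=(w_1-bw_0)/(1-ab)$.

Now let $f$ have width $\varepsilon$, and consider $f\exp(\int_\varepsilon^\ell\psi(l)\chi^l\,dl)$ for a bounded function $\psi$. Its boundary values satisfy $w_j'=\psi n_j$ almost everywhere in $\ell$. That is,

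$$w_1'=\psi\,\frac{w_1-bw_0}{1-ab},\qquad w_0'=aw_1',\qquad\text{so that}\quad(w_1/w_0)'=\psi\,\Psi(\ell,w_1/w_0).\tag{B.3}$$

When $dL=\delta\,dt$, the constant functional $1$ has $w_0=w_1=1$. Dividing $n_j$ and $w_j-n_j$ by their values for this functional gives

$$z_1=\frac{w_1-bw_0}{1-b},\qquad z_0=\frac{w_0-aw_1}{1-a}.\tag{B.4}$$

These are the means of the functional at an independent exponential time of rate $\delta$, given $\chi^\ell=1$ and $\chi^\ell=0$. They are the same under both starts. In particular, the functional $z_{\chi^\ell}$ has boundary values $(w_0,w_1)$. Differentiating (B.4) and using (B.3),

$$z_1'=\psi z_1+g_1(z_0-z_1),\qquad z_0'=g_0(z_1-z_0),\tag{B.5}$$

where

$$g_0=\frac{-a'(1-b)}{(1-a)(1-ab)},\qquad g_1=\frac{-b'(1-a)}{(1-b)(1-ab)}.$$

Both rates are comparable to $1/\ell$ on $(0,\bar\ell]$.

**(Step 3) The case $k_0>0$.** Put

$$f^\ell=\exp\Big(-\int_{\ell_0}^\ell\varphi(l)(1-\chi^l)\,dl\Big),\qquad d\Lambda=e^{-\delta t}f^{\bar\ell}\,dL.$$

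Then $e^{x^\ell-P^{\bar\ell}}f^{\bar\ell}$ is a constant multiple of the nondecreasing functional $f^\ell$. By (B.1) and (B.2), it suffices to show that the ratio $\tilde R(\ell)$ of its boundary values equals $R(\ell)$.

We have $dP^{\ell,-}\le dP^{\ell_0,-}$, because $P^\ell-P^{\ell_0}=\int_{\ell_0}^\ell\chi^l\,dl$ is nondecreasing while $D^{\ell_0}>0$. Also $f^\ell=1$ on $\{D^\ell=\ell\}$. Hence $dP^{\ell,-}\le f^\ell\,dL\le dP^{\ell_0,-}$. Itô's formula for $e^{-\delta t}/a(D^\ell_t)$ gives

$$\mathbb E^j\int e^{-\delta t}dP^{\ell,-}=\frac{a(\ell)^{-j}}{(1/a)'(\ell)}.$$

Therefore $\tilde R(\ell_0+)=\tilde R(\ell_0)=1/a(\ell_0)=R(\ell_0)$. By (3) and (B.3),

$$(R-\tilde R)'=\varphi\,\frac{1+ab-a(R+\tilde R)}{1-ab}\,(R-\tilde R).$$

The coefficient is negative near $\ell_0$ and locally bounded on $(\ell_0,\bar\ell]$. So $\tilde R=R$.

**(Step 4) The case $k_0=0$: approximation.** Define $w_0,w_1$ on $(0,\bar\ell]$ by

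$$w_1=Rw_0,\qquad(\log w_0)'=\varphi\,\frac{a(R-b)}{1-ab},\qquad w_0(\bar\ell)=1.$$

They solve (B.3) with $\psi=\varphi$. From now on, $z_0,z_1$ are the functions obtained from this pair by (B.4). Since $1<R<1/a$, we have $0<z_0\le z_1$. Put

$$\rho^{\varepsilon,\ell}=z_{\chi^\varepsilon}(\varepsilon)\exp\Big(\int_\varepsilon^\ell\varphi\chi^l\,dl\Big),\qquad\lambda^\varepsilon=\rho^{\varepsilon,\bar\ell},\qquad d\Lambda^\varepsilon=\delta e^{-\delta t}\lambda^\varepsilon dt.$$

The functional $\rho^{\varepsilon,\ell}=e^{x^\ell-P^{\bar\ell}}\lambda^\varepsilon$ is nondecreasing. By uniqueness for (B.3), its boundary values are $w_0(\ell)$ and $w_1(\ell)$. Thus $\Lambda^\varepsilon$ has the required property for all $\ell\ge\varepsilon$.

**(Step 5) Convergence.** For $\varepsilon'<\varepsilon$, let $\Delta$ be the potential of $\rho^{\varepsilon',\varepsilon}-\rho^{\varepsilon,\varepsilon}$. By (B.1) and (B.2), $|\Delta|\le(w_1-w_0)(\varepsilon)$, and $\Delta=0$ on the set $\{D^\varepsilon\in\{0,\varepsilon\}\}$.

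Let $Y$ be bounded, adapted, càdlàg and of finite variation, with $dY$ carried by that set. Then $\Delta\,dY=0$, so the product rule gives

$$\text{the potential of }Y(\rho^{\varepsilon',\varepsilon}-\rho^{\varepsilon,\varepsilon})\text{ is }Y\Delta.\tag{B.6}$$

Take $Y=\exp(\int_\varepsilon^{\bar\ell}\varphi\chi^l\,dl)=e^{P^{\bar\ell}-x^\varepsilon}$, which qualifies by (C.1) below. The potentials of $\lambda^{\varepsilon'}$ and $\lambda^\varepsilon$ then differ by at most

$$\eta(\varepsilon)=(w_1-w_0)(\varepsilon)\exp\Big(\int_\varepsilon^{\bar\ell}\varphi\Big).$$

By (3) and (B.3),

$$(\log\eta)'=\frac{1-b}{R-b}\cdot\frac{R'}{R-1},\qquad\frac{1-b}{R-b}\ge\frac{a(1-b)}{1-ab}\to\frac12\quad(\ell\downarrow0).$$

Hence $\eta(\varepsilon)\le C(R(\varepsilon)-1)^{1/3}\to0$.

Let $Z^\varepsilon_t=\mathbb E_t(\Lambda^\varepsilon_\infty-\Lambda^\varepsilon_t)$. Since $\mathbb E\Lambda^\varepsilon_\infty=1$,

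$$\mathbb E(\Lambda^\varepsilon_\infty-\Lambda^{\varepsilon'}_\infty)^2=2\,\mathbb E\int(Z^\varepsilon-Z^{\varepsilon'})\,d(\Lambda^\varepsilon-\Lambda^{\varepsilon'})\le4\eta(\varepsilon).$$

We have $\Lambda^\varepsilon_t=\mathbb E_t\Lambda^\varepsilon_\infty-Z^\varepsilon_t$. By Doob's inequality, $\Lambda^\varepsilon$ converges in $L^2$, uniformly in $t$, to a continuous nondecreasing process $\Lambda$. The weights $e^{x^\ell-P^{\bar\ell}}$ are bounded and continuous, so the required property passes to the limit for each $\ell>0$. If $F(0)>0$, then $x^\ell\to x^0$ uniformly and $R(\ell)\to1$, which gives the case $\ell=0$. ∎

## C Proof of Theorem 3.1

**(Step 1) Consumption paths.** Let $\ell>0$. On a time interval where $D^\ell<\ell$, every $\chi^l$ with $l\ge\ell$ is nonincreasing and $P^{\bar\ell}$ is nondecreasing. Since $1\le\varphi(l)\le\varphi(\ell)$, (4) shows that $x^\ell-P^\ell$ and $\varphi(\ell)P^\ell-x^\ell$ are nondecreasing there. They are nonincreasing on intervals where $D^\ell>0$. So $x^\ell$ is continuous, has finite variation, and

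$$dP^{\ell,\pm}\le dx^{\ell,\pm}\le\varphi(\ell)\,dP^{\ell,\pm}.\tag{C.1}$$

This step does not use Appendix B.

**(Step 2) Integrability.** For $s$ near $1$, Assumption 2 gives $e^{-\delta t-sX_t}=e^{-r_st}M_t$, where $r_s>0$ and $M$ is an exponential martingale. Under the measure defined by $M$, $X$ is again a Brownian motion with drift, and the expected regulators grow at most linearly. Hence

$$\mathbb E\int e^{-\delta t-sX_t}\big(dt+dP^{\ell,+}+dP^{\ell,-}\big)<\infty.$$

Since $x^\ell-X$ is bounded, the proposed plans have finite utility.

By Proposition B.1 with $\ell=\bar\ell$, we have $\mathbb E_t(\Lambda_\infty-\Lambda_t)\le Ce^{-\delta t}$. Integration by parts then gives $\mathbb E\int e^{-sP^{\bar\ell}}d\Lambda<\infty$ for $s$ near $1$. So $d\Pi=\mathrm{const}\cdot e^{-P^{\bar\ell}}d\Lambda$ is a price system. Substituting $P^{\bar\ell}=X+\int_0^{\bar\ell}\chi^l\,dl$ gives (5) and (6).

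**(Step 3) Existence.** Choose $\bar c_i$ to exhaust the budget. Since $1/u_i'(c^i)$ is proportional to $e^{x^{\ell_i}}$, Proposition B.1, (C.1) and Lemma 3.1 show that $c^i$ is optimal.

The share of households with $\ell_i\le l$ is $1/\varphi(l)$. By Fubini's theorem,

$$\gamma\int\frac{x^{\ell_i}}{\gamma_i}\,d\nu=P^{\bar\ell}-\int_{\ell_0}^{\bar\ell}\chi^l\,dl=X+D^{\ell_0}.$$

The same computation shows that the bound $\gamma_i^{-1}(\bar\ell+\int_{\ell_i}^{\bar\ell}\varphi)$ on $|x^{\ell_i}-X|/\gamma_i$ is integrable over $i$. This gives the growth condition in Definition 2.1.

Adding the budgets, aggregate consumption is $e+(D^{\ell_0}-\langle\Pi,D^{\ell_0}\rangle)/\gamma$. The measure $d\Pi$ is carried by $S=\{t:D^{\ell_0}_t=\ell_0\}$, which is all of $[0,\infty)$ if $\ell_0=0$. So $\langle\Pi,D^{\ell_0}\rangle=\ell_0$, and markets clear.

**(Step 4) Uniqueness.** The certainty equivalent $\mathcal E_i=-\gamma_i^{-1}\log(-\mathcal U_i)$ increases by $x$ when a constant $x$ is added to a plan. Hence budgets bind, and optimal plans maximize $\mathcal E_i-\langle\Pi,\cdot\rangle$ without constraint.

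Let $(\tilde\Pi,\tilde c)$ be another equilibrium. Adding the two optimality inequalities gives $\langle\Pi-\tilde\Pi,\tilde c^i-c^i\rangle\ge0$. Write $C,\tilde C$ for the two aggregate consumptions. The integral of this expression over $i$ is

$$\langle\Pi,\tilde C-e\rangle+\langle\tilde\Pi,C-e\rangle\le0.$$

So equality holds throughout. Thus $\tilde\Pi$ is carried by $S$, and almost every $c^i$ also maximizes $\mathcal E_i-\langle\tilde\Pi,\cdot\rangle$.

Let $Z_t=\mathbb E_t(\Pi_\infty-\Pi_t)$, and define $\tilde Z$ likewise. For such a household with $k_i>0$, take a bounded predictable $\psi$ such that $h=\int\psi\,dc^i$ has bounded total variation. For small $|\eta|$,

$$\mathcal U_i(c^i+\eta h)=\mathbb E\int e^{-\delta t-\gamma_i\eta h}\big(\delta v\,dt-(e^{k_i}-1)(1+\eta\psi)\,dv^-\big),\qquad v=u_i(c^i).$$

This is differentiable in $\eta$. The two first-order conditions give $\langle\Pi,h\rangle=\langle\tilde\Pi,h\rangle$, that is, $\mathbb E\int\psi(Z-\tilde Z)\,dc^i=0$. By localization, continuity and (C.1), $Z=\tilde Z$ on $\{D^{\ell_i}=\ell_i\}$.

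We claim that $Z=\tilde Z$ on $S$. There are three cases.

- If $F(k_0)>0$ and $k_0>0$, take $\ell_i=\ell_0$.
- If $F(0)>0$, use a household with $k_i=0$ and $h=\mathbf 1_A\mathbf 1_{[s,\infty)}$, with $A$ known at time $s$.
- If $F(k_0)=0$, take widths $\ell_i\downarrow\ell_0$. The path $P^{\ell_0}$ falls somewhere in every neighborhood of a point of $S$. By uniform convergence, so does $P^{\ell_i}$ eventually. The claim follows by continuity.

Both price systems are carried by $S$, so Tanaka's formula shows that $|Z-\tilde Z|$ is a submartingale. Its expectation tends to zero. Hence $Z=\tilde Z$, and $\Pi=\tilde\Pi$ by uniqueness of the Doob–Meyer decomposition. Lemma 3.1 then gives the statement about consumption. ∎

## D Proof of Theorem 4.1

If $k_0>0$, then $I(F)=\infty$ and (5) is singular. So assume $k_0=0$. It suffices to compare the probability measures $Q=d\mathbb P\,d\Lambda$ and $m$ on $\Omega\times[0,\infty)$.

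**(Step 1) A martingale.** Let $\mathcal G_\varepsilon$ be generated by $(\chi^l)_{l\ge\varepsilon}$. Let $G$ be a function of finitely many of these variables. As a process, $G$ has locally finitely many jumps, all at boundary visits of $D^\varepsilon$.

Apply (B.6) at time $0$ with $Y=G\exp(\int_\varepsilon^{\bar\ell}\varphi\chi^l\,dl)$. This gives $m(G\lambda^{\varepsilon'})=m(G\lambda^\varepsilon)$. Letting $\varepsilon'\downarrow0$ gives $Q(G)=m(G\lambda^\varepsilon)$. So $\lambda^\varepsilon$ is the density of $Q$ with respect to $m$ on $\mathcal G_\varepsilon$. In particular, it is a martingale as $\varepsilon\downarrow0$.

**(Step 2) Moments.** Fix $s\in\mathbb R$. The conditional means of $(\rho^{\varepsilon,\ell})^s$ solve (B.5) with $\psi=s\varphi$. Write them as $\varrho_jz_j^s$, so that $\varrho_j(\varepsilon)=1$. Put $q=z_1/z_0\ge1$ and $J_s(x)=x^s-1-s(x-1)$. Then (B.5) gives

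$$\varrho_0'=g_0q^s(\varrho_1-\varrho_0)+g_0J_s(q)\varrho_0,\qquad\varrho_1'=g_1q^{-s}(\varrho_0-\varrho_1)+g_1J_s(1/q)\varrho_1.$$

The coupling term is nonpositive for the larger of $\varrho_0,\varrho_1$. Therefore

$$m\big((\lambda^\varepsilon)^s\big)\le C_s\exp\int_\varepsilon^{\bar\ell}\max\{g_0J_s(q),\,g_1J_s(1/q)\}\,d\ell.\tag{D.1}$$

By (B.4) and $1\le R\le1/a$,

$$1-\frac1q=\frac{(R-1)(1-ab)}{(1-a)(R-b)}\asymp\frac{K(\ell)}{\ell^2}.\tag{D.2}$$

**(Step 3) The dichotomy.** Put $\mathcal J=\int_0^{\bar\ell}K(\ell)^2\ell^{-5}d\ell$.

Suppose $\mathcal J=\infty$. Since $J_{1/2}(x)=-(\sqrt x-1)^2/2$, (D.1) and (D.2) give $m(\sqrt{\lambda^\varepsilon})\to0$. Both $m(\lambda^\varepsilon>1)$ and $Q(\lambda^\varepsilon\le1)$ are at most $m(\sqrt{\lambda^\varepsilon})$. So $Q\perp m$. Taking sections, $d\Pi$ is almost surely singular.

Suppose $\mathcal J<\infty$. Monotonicity of $K$ gives $K(\ell)=o(\ell^2)$, so $q\to1$. For $s=2$ and $s=-1$, the integrand in (D.1) is then $O(K^2\ell^{-5})$. Thus $\lambda^\varepsilon$ converges in $L^2(m)$, and its limit is positive almost everywhere by Fatou's lemma. Since $\Lambda^\varepsilon\to\Lambda$, this limit is the density of $Q$.

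**(Step 4) Translation to $F$.** By Tonelli's theorem, $\mathcal J<\infty$ if and only if $\int_0k\,\ell(k)^{-4}dk$ converges at zero. Integrating (3),

$$\int_0^kF(j)e^j\,dj=\int_0^{\ell(k)}\Psi(\ell,R(\ell))\,d\ell.\tag{D.3}$$

We always have $\Psi\le(1-a)/a\le C\ell^2$. So $\ell(k)^3\ge c\,kF(k/2)$, and $I(F)<\infty$ implies $\mathcal J<\infty$.

Conversely, if $\mathcal J<\infty$, then $R-1=o(\ell^2)$, and so $\Psi\sim\delta\ell^2/(2\sigma^2)$. Now (D.3) gives $\ell(k)^3\sim(6\sigma^2/\delta)\int_0^kF$. In particular $\ell(k)^3\le CkF(k)$, which implies $I(F)<\infty$. This proves (a) and (b).

**(Step 5) Part (c).** Since $0\le(\log w_0)'\le\varphi$, the function $w_0$ has a positive limit at zero. Also $R(\ell)-1\le C\ell^2\int_0^\ell\varphi=o(\ell^2)$. By (B.4), $z_0$ and $z_1$ both tend to $w_0(0+)$. So (6) gives the first formula in (7). The second follows from $\varphi(l)-1=\kappa((l,\infty))$ and Lemma 3.2(b). Continuity follows from $D^l\le l$ and $\int l\,\kappa(dl)<\infty$. ∎

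## E Proofs of Theorems 4.2 and 5.1

**Theorem 4.2.** Here $I(F)<\infty$, so Theorem 4.1(a) gives $\ell(k)^3\asymp k^{1+\zeta}$. Near zero, therefore,

$$\varphi(\ell)\asymp\ell^{2H-1},\qquad\Theta(\ell):=\int_0^\ell\varphi\asymp\ell^{2H}.$$

In particular (7) holds.

Let $o$ be the oscillation of $X$ on $[s,t]$. Then $|D^l_t-D^l_s|\le\min(l,2o)$, so (7) gives $|\log\pi_t-\log\pi_s|\le\Theta(2o)$. The Hölder bound follows from that of Brownian motion.

Next consider a passage of $D^\ell$ from $0$ to $\ell$, with no boundary visit in between. During it, $X$ falls by $\ell$ and every $\chi^l$ with $l\le\ell$ goes from $0$ to $1$. No $\chi^l$ with $l>\ell$ decreases. Hence $\log\pi$ rises by at least $\Theta(\ell)$.

Divide a rational interval into pieces of length $\ell^2$. Independently, and with probability bounded below, each piece contains a rise of $X$ by $\ell$ followed by a fall by $\ell$. Such a piece contains a passage. By the Borel–Cantelli lemma along $\ell=2^{-n}$, there are eventually at least $c\ell^{-2}$ disjoint passages. The $p$-variation sum is then at least $c\ell^{2Hp-2}$, which diverges for $p<1/H$.

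Continuous semimartingales have locally finite $p$-variation for all $p>2$. If $\zeta>0$, then $1/H>2$, so $\pi$ is not a semimartingale. The consol price is $e^{\delta t}Z_t/\pi_t$, where $Z$ is a positive semimartingale, so it is not one either. ∎

**Theorem 5.1. (Step 1) A pathwise derivative.** Put $X^\eta_s=X_s+\eta(s-t)^+$. Fix $l>0$, and let $\tau_l$ be the last boundary visit of $D^l$ before $T$.

Almost surely, the range over $[s,T]$ exceeds $l$ for all $s<s_l$. This follows from the strong Markov property in reversed time, or from the prehistory if $s_l<0$. Almost surely, too, the extremum opposite to $X_{s_l}$ is attained only at $\tau_l$.

For small $\eta$, it follows that $P^l_T(X^\eta)$ is the maximum of $X^\eta$ near $\tau_l$ if $\chi^l_T=0$, and is $l$ plus the minimum otherwise. Differentiating this extremum gives

$$\partial_\eta D^l_T\big|_{\eta=0}=-(T-\tau_l\vee t).$$

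The difference quotients are bounded by $2h$.

**(Step 2) The formula.** First suppose $\varphi$ is bounded, so that $\kappa$ is finite. Differentiate the Cameron–Martin identity

$$\mathbb E_t\,\pi_T(X^\eta)=\mathbb E_t\big[\pi_T\,e^{\eta(B_T-B_t)/\sigma-\eta^2h/(2\sigma^2)}\big]$$

at $\eta=0$. By (7) and Step 1,

$$\mathbb E_tX_T-\mathbb E^T_tX_T=\sigma^2\int_t^T\mathbb E^T_t\big[1+\kappa\{l:\tau_l<s\}\big]ds.$$

By Lemma 3.2 and continuity, the widths that visit a boundary during $[s,T]$ are exactly those up to some $l^*=l^*(s,T)\le\infty$. So the integrand is $\varphi(l^*)$. For unbounded $\varphi$, apply the identity with $\varphi\wedge j$ in (7) and let $j\to\infty$. The exponent in (7) converges uniformly, and $\varphi(l^*)\wedge j$ increases to $\varphi(l^*)$.

By (C.1), almost surely almost every household with a positive cost adjusts during $[s,T]$ exactly when $\ell_i\le l^*$. Households with zero cost always adjust. Thus $\varphi(l^*)=1/n(s,T)$, which proves (8).

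**(Step 3) Bounds.** The integral in (7) is bounded. So, up to constant factors, the forward measure equals the measure $\tilde{\mathbb P}$ under which $X$ has drift $\mu-\sigma^2$ after time $t$.

Put $u=T-s$. The width $l^*$ is at least the range of $X$ on $[s,T]$. Since $2H-1>-1$, for $u\le2$,

$$\tilde{\mathbb E}\varphi(l^*)\le\tilde{\mathbb E}\varphi(|X_T-X_s|)\le Cu^{H-1/2}.$$

For $u\ge2$, split off the last unit of time. Independence bounds $\tilde{\mathbb E}[\varphi(l^*)-1]$ by a constant times the probability that the range over a period $u-1$ is below $\bar\ell$. This probability decays exponentially in $u$. Integrating over $s$ gives both upper bounds.

For the lower bound, take $l=\sqrt h\le1$. By Brownian scaling, $D^l$ avoids its boundary on $[t+h/2,T]$ with probability bounded below, whatever its position at $t$. On that event $\varphi(l^*)\ge\varphi(\sqrt h)\ge ch^{H-1/2}$ for $s\ge t+h/2$. The bound $\Gamma\ge\gamma$ follows from $n\le1$.

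Finally, let $F(0)>0$ and $t>0$. Almost surely $0<D^l_t<l$ for every rational $l>0$. So $l^*(t,T)\to0$ in conditional probability as $h\downarrow0$. Bounded convergence gives the limit $\gamma/F(0)$. ∎

## F Proof of Proposition 4.1

**(Step 1) Small costs.** Truncate $f$ to $[1/M,M]$ and take its backward moving average. This gives bounded Lipschitz plans, each with finite adjustment cost. By dominated and monotone convergence, their values of $m(u(c)-\pi c)$ approach the pointwise maximum $m(u(f)-\pi f)$. Comparing $c^k$ with these plans shows that $m(u(c^k)-\pi c^k)$ tends to this maximum as $k\downarrow0$. By strict concavity, $c^k\to f$ in $m$-measure. Hence

$$\eta_k:=m\big(f\,(1-(c^k/f)^\gamma)^+\big)\to0.$$

**(Step 2) Variation.** Write $c=c^k$ and $v=u(c)$. The process $\psi=(c\wedge M-1/M)^+$ is a bounded, nondecreasing, Lipschitz function of $v$. For small $\eta>0$, the process $v-\eta\psi$ is an increasing function of $v$, and $V(v-\eta\psi)=V(v)-\eta V(\psi)$.

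Compare $c$ with $u^{-1}(v-\eta\psi)$, divide by $\eta$, and let $\eta\downarrow0$. Convexity of $u^{-1}$ and monotone convergence give

$$(e^k-1)V(\psi)+m\big(\psi\,(c/f)^\gamma\big)\le m(\psi).$$

Rearranging and letting $M\to\infty$,

$$(e^k-1)V(c)+m\big(c\,((c/f)^\gamma-1)^+\big)\le\eta_k.$$

Since $1-1/x\le(x^\gamma-1)/\gamma$, this gives $m((c-f)^+)\le\eta_k/\gamma$. With Step 1, it follows that $c^k\to f$ in $L^1(m)$. Moreover,

$$\mathbb E\int e^{-\delta t}|dc^k|\le2V(c^k)+m(c^k)=o(1/k).$$

**(Step 3) Aggregation.** For $k\le h$, we have $m(|c^k_{t+h}-c^k_t|)=o(1)$ uniformly as $h\downarrow0$, by Step 2 and continuity of translation in $L^1(m)$. For $k>h$, the same quantity is at most $(e^{\delta h}-1)\,\mathbb E\int e^{-\delta t}|dc^k|$. Therefore

$$m(|C_{t+h}-C_t|)\le o(1)F(h)+h\int_{(h,\bar k]}o(1/k)\,dF(k)=o(\sqrt h).\qquad∎$$

## References

- Bank, P. and F. Riedel (2001). Optimal consumption choice with intertemporal substitution. *Annals of Applied Probability* 11.
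- Basak, S. and D. Cuoco (1998). An equilibrium model with restricted stock market participation. *Review of Financial Studies* 11.
- Brokate, M. and J. Sprekels (1996). *Hysteresis and Phase Transitions*. Springer.
- Caplin, A. and J. Leahy (1991). State-dependent pricing and the dynamics of money and output. *Quarterly Journal of Economics* 106.
- Chetty, R. and A. Szeidl (2016). Consumption commitments and habit formation. *Econometrica* 84.
- Choi, K. J., J. Jeon and H. K. Koo (2018). Duesenberry's theory of consumption: habit, learning, and ratcheting. arXiv:1812.10038.
- Choi, K. J., J. Jeon and H. K. Koo (2022). Intertemporal preference with loss aversion: consumption and risk-attitude. *Journal of Economic Theory*, 105380.
- Duesenberry, J. S. (1949). *Income, Saving and the Theory of Consumer Behavior*. Harvard University Press.
- Dybvig, P. H. (1995). Dusenberry's ratcheting of consumption. *Review of Economic Studies* 62.
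- Gabaix, X. and D. Laibson (2001). The 6D bias and the equity-premium puzzle. *NBER Macroeconomics Annual* 16.
- Gonon, L., J. Muhle-Karbe and X. Shi (2021). Asset pricing with general transaction costs: theory and numerics. *Mathematical Finance* 31.
- Grossman, S. J. and G. Laroque (1990). Asset pricing and optimal portfolio choice in the presence of illiquid durable consumption goods. *Econometrica* 58.
- Ha, G., J. Jeon and J. Oh (2026). Consumption adjustment with mean-reverting risk premia. arXiv:2610.14524.
- Jeon, J. (2026). A mean field model of consumption inertia and keeping up with the Joneses. arXiv:2610.16019. Another version, with K. J. Choi, is titled "Consumption inertia, peer comparisons, and downside risk."
- Kahane, J.-P. (1985). Sur le chaos multiplicatif. *Annales des sciences mathématiques du Québec* 9.
- Kakutani, S. (1948). On equivalence of infinite product measures. *Annals of Mathematics* 49.
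- Karatzas, I., J. P. Lehoczky and S. E. Shreve (1991). Equilibrium models with singular asset prices. *Mathematical Finance* 1.
- Krejčí, P., H. Lamba and D. Rachinskii (2017). Global stability of a piecewise linear macroeconomic model with a continuum of equilibrium states and sticky expectation. arXiv:1711.07563.
- Londoño, J. A. (2026). Short-horizon Duesenberry equilibrium. arXiv:2603.16108.
- Marshall, D. A. and N. G. Parekh (1999). Can costs of consumption adjustment explain asset pricing puzzles? *Journal of Finance* 54.
- Neveu, J. and J. Pitman (1989). Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. *Séminaire de Probabilités* XXIII.
- Taylor, H. M. (1975). A stopped Brownian motion formula. *Annals of Probability* 3.
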